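\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Radial Exponentials and the Wave Equation]
{Radial Exponentials Extremize At Most Two Strichartz Inequalities For The Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $d\ge2$ and $\nu=(d-1)/2$. Identify a function $f$ on $\R^d$ with a function on one sheet of the light cone, and set
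\[
Tf(t,x)=\int_{\R^d}e^{i(x\cdot\xi-t|\xi|)}f(\xi)\,\frac{d\xi}{|\xi|},
\qquad
\norm{f}_s^2=\int_{\R^d}|f(\xi)|^2|\xi|^{2s-2}\,d\xi .
\]
Then $Tf$ is a half-wave, and $\norm f_s$ is a constant multiple of the $\dot H^s$ norm of its initial datum. Call $(q,r)$ admissible if
\begin{equation}\label{admissible}
2\le q,r<\infty\qquad\text{and}\qquad \frac1q+\frac\nu r\le\frac\nu2 .
\end{equation}
For each admissible pair there is a Strichartz inequality \cite{KT},
\begin{equation}\label{strichartz}
\norm{Tf}_{L^q_tL^r_x}\le C\norm f_s,\qquad s=\frac d2-\frac dr-\frac1q>0 .
\end{equation}
The smallest admissible value of $q=r$ is the conformal exponent $q_c=2(d+1)/(d-1)$, for which $s=1/2$.

Every real solution $U$ of the wave equation with data in $\dot H^s\times\dot H^{s-1}$ has the form $U=\Re Tf$, and $\norm f_s$ is a constant multiple of the norm of the data. The inequality for real solutions is therefore
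\begin{equation}\label{realstrichartz}
\norm{\Re Tf}_{L^q(\R^{1+d})}\le C\norm f_s,\qquad q\ge q_c,\quad s=\frac d2-\frac{d+1}q .
\end{equation}

A radial exponential is a function $f(\xi)=\kappa\exp(-z|\xi|+iy\cdot\xi)$ with $0\ne\kappa\in\C$, $\Re z>0$ and $y\in\R^d$. The basic example $e^{-|\xi|}$ corresponds to a multiple of the datum $(1+|x|^2)^{-\nu}$.

These functions extremize several of the inequalities above. Foschi \cite{Fo} showed that they extremize \eqref{strichartz} for $q=r=q_c$ when $d=2,3$, and \eqref{realstrichartz} for $q=q_c$ when $d=3$. He conjectured that they are extremal at the conformal exponent in higher dimensions. They are extremal for $q=r=4$ when $d=5$, where $s=1$, by a theorem of Bez and Rogers \cite{BR}, and when $d=4$, where $s=3/4$, by a theorem of Bez and Jeavons \cite{BJ}. They are also extremal in the limiting case $(q,r,s)=(\infty,2d/(d-1),1/2)$, which is a Sobolev inequality \cite{Li}. One may ask how far this list extends. For example, do they extremize on the segment $s=1/2$ that joins the last pair to $(q_c,q_c)$? Do they extremize the energy inequality, $s=1$, in dimensions other than five?

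For the Schr\"odinger equation, Christ and Quilodr\'an \cite{CQ} proved that Gaussians are critical points for every admissible mixed norm. Gon\c calves, Negro and Oliveira e Silva \cite{GNO} have since determined, up to threshold exponents, when they are local maximizers. For the wave equation, the first variation has been studied at the conformal regularity. Negro \cite{Ne} found that for real solutions Foschi's data are critical only in odd dimensions. Negro, Oliveira e Silva, Stovall and Tautges \cite{NOST} showed that exponentials are not critical for the Lorentz invariant $L^p\to L^q$ inequalities with $p\ne2$. Local maximality at the conformal exponent is treated in \cite{GN}.

Here we decide criticality for the whole family \eqref{strichartz}, and for the whole family \eqref{realstrichartz}. For $f\neq0$ with $\norm f_s<\infty$ define
\[
\Phi_{q,r}(f)=\frac{\norm{Tf}_{L^q_tL^r_x}^q}{\norm f_s^q},
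\qquad
\Psi_q(f)=\frac{\norm{\Re Tf}_{L^q}^q}{\norm f_s^q}.
\]
We say that $f$ is a critical point of $\Phi_{q,r}$ if $\Phi_{q,r}(f+\varepsilon g)=\Phi_{q,r}(f)+o(\varepsilon)$ as $\varepsilon\to0$ in $\R$, for every complex-valued $g$ with $\norm g_s<\infty$. The same definition applies to $\Psi_q$. Extremizers and local maximizers are critical points.

Both functionals are invariant under space-time translations, dilations and multiplication by positive constants. Thus it is enough to examine $f=e^{i\theta}e^{-|\xi|}$ with $\theta\in\R$, and for $\Phi_{q,r}$ we may take $\theta=0$. Our results are the following.

\begin{theorem}\label{thm:half}
Let $d\ge2$ and let $(q,r)$ be admissible. Radial exponentials are critical points of $\Phi_{q,r}$ if and only if $q=r=q_c$ or $q=r=4$.
\end{theorem}

\begin{theorem}\label{thm:real}
Let $d\ge2$ and $q_c\le q<\infty$. A radial exponential is a critical point of $\Psi_q$ if and only if $q=4$, or $q=q_c$ and $d$ is odd.
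\end{theorem}

In contrast with the Schr\"odinger equation, no pair with $q\ne r$ occurs. In particular the first of the two questions above has a negative answer at every interior point of the segment. Together with \cite{BR}, the theorems also answer the second.

\begin{corollary}
Let $d\ge3$ and $q=r=2(d+1)/(d-2)$, so that $s=1$. Radial exponentials extremize \eqref{strichartz}, or \eqref{realstrichartz}, if and only if $d=5$.
\end{corollary}

The conformal cases of both theorems are known \cite{Ne,NOST} and are recovered along the way. We do not prove extremality at the two exceptional exponents, so Foschi's conjecture is not settled here. Nonradial exponentials (Remark~\ref{rem:boost}) and real solutions are treated only for $q=r$.

\section{Euler--Lagrange Equations}

Following \cite{CQ}, we test the candidate against an Euler--Lagrange equation by contour integration. In this section that equation is reduced to a statement about one function of one variable. The letter $c$ denotes positive constants, depending only on $d,q,r$, which may change from line to line.

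\begin{proposition}\label{prop:EL}
Let $u=Tf$ and $F(t,x)=\norm{u(t,\cdot)}_{L^r}^{q-r}|u|^{r-2}u$. Then $f$ is a critical point of $\Phi_{q,r}$ if and only if there is $\lambda>0$ such that
\begin{equation}\label{EL}
\iint F\,\overline{Tg}\,dx\,dt=\lambda\int f\,\bar g\,|\xi|^{2s-2}\,d\xi
\qquad\text{whenever }\norm g_s<\infty .
\end{equation}
The same holds for $\Psi_q$, with $u=\Re Tf$ and $r=q$.
\end{proposition}

\begin{proof}
By \cite[\S2]{CQ}, for $q,r\in(1,\infty)$ and $u,u_1\in L^q_tL^r_x$ with $u\ne0$,
\[
\norm{u+\varepsilon u_1}_{L^q_tL^r_x}^q=\norm u_{L^q_tL^r_x}^q
+q\varepsilon\Re\iint F\,\overline{u_1}\,dx\,dt+o(\varepsilon).
\]
Take $u_1=Tg$ for $\Phi_{q,r}$. Take $u_1=\Re Tg$ for $\Psi_q$, and note that $F$ is then real. In both cases criticality is equivalent to equality of the real parts in \eqref{EL} for all $g$. Replacing $g$ by $ig$ gives the imaginary parts, and $g=f$ shows that $\lambda>0$.
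\end{proof}

For $f=e^{-|\xi|}$ one has the classical formula
\[
Tf=c\,D^{-\nu},\qquad D(t,x)=|x|^2+(1+it)^2 .
\]
Here $D\notin(-\infty,0]$, and all powers are principal unless otherwise stated. Put
\[
a=\frac{r\nu}2,\qquad b=a-\nu .
\]
Condition \eqref{admissible} implies $b>0$, $a>1/2$ and $4a>d$, and its second inequality says that $bq\ge r$. For $\Phi_{q,r}$ we obtain
\begin{equation}\label{F}
F=c\,w(t)\,D^{-a}\,\overline D^{\,-b},\qquad
w=I^{q/r-1},\qquad I(t)=\int_{\R^d}|D(t,x)|^{-2a}\,dx .
\end{equation}

\begin{lemma}\label{lem:w}
For real $t$,
\begin{equation}\label{hyper}
I(t)=c\,{}_2F_1\big(2a-\tfrac d2,\ b;\ a+\tfrac12;\ -t^2\big),
\end{equation}
and $I(t)\sim c|t|^{-2b}$ as $t\to\pm\infty$. For some $\delta>0$, the function $w$ extends holomorphically to a neighborhood of $\{|\Im t|\le\delta(1+|\Re t|)\}$, and on that set
\begin{equation}\label{wbound}
|w(t)|\le C(1+|t|)^{2b-2}.
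\end{equation}
\end{lemma}

\begin{proof}
For $|t|<1$ we have $\Re D>0$, and the Beta integral gives
\[
(D\overline D)^{-a}=c\int_0^\pi\big(|x|^2+1-t^2+2it\cos\phi\big)^{-2a}\sin^{2a-1}\phi\,d\phi .
\]
Integration in $x$ yields
\[
I(t)=c\int_0^\pi\big(1+2it\cos\phi+(it)^2\big)^{d/2-2a}\sin^{2a-1}\phi\,d\phi ,
\]
which is \eqref{hyper} by \cite[3.665.2]{GR}. Both sides of \eqref{hyper} are real analytic on $\R$, so they agree everywhere.

The first two parameters in \eqref{hyper} differ by $a-\frac12>0$, and the third exceeds $b$. The behavior of the hypergeometric function at infinity is therefore $I(t)=(c+o(1))(t^2)^{-b}$, uniformly for $|\arg t^2|\le\pi/2$. Since $I>0$ on $\R$, it has no zeros near the stated region if $\delta$ is small. There $|w|\le C(1+|t|)^{2b-2bq/r}$, and $bq\ge r$.
\end{proof}

We integrate $F$ over null hyperplanes. Write $x=(x_1,y)$ with $y\in\R^{d-1}$, and define
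\[
R(v)=\iint F(t,t-v,y)\,dy\,dt,\qquad v\in\R .
\]
On the hyperplane $t-x_1=v$ introduce coordinates $(\tau,\eta)\in\R\times\R^{d-1}$ by
\[
y=(1+v^2)^{1/2}\eta,\qquad t=\tfrac12m(v+\tau),\qquad\text{where } m=1+|\eta|^2 .
\]
There $D=1+v^2+|y|^2+2it(1+iv)$, and substitution gives
\begin{equation}\label{factor}
D=m\,(1+iv)(1+i\tau),\qquad dy\,dt=\tfrac12m(1+v^2)^\nu\,d\eta\,d\tau .
\end{equation}

\begin{lemma}\label{lem:R}
Let $F$ be given by \eqref{F}. The integral defining $R$ converges absolutely, and the corresponding integral of $|F|$ grows at most polynomially in $v$. The function $R$ is continuous, and
\begin{equation}\label{R}
R(v)=c\,(1+iv)^{-b}(1-iv)^{\nu-b}\,W(v),\qquad W(v)=\int_\R w_1(v+\tau)k(\tau)\,d\tau ,
\end{equation}
where $k(\tau)=(1+i\tau)^{-a}(1-i\tau)^{-b}$ and
\[
w_1(z)=\int_1^\infty w(mz/2)\,m^{1-a-b}(m-1)^{\nu-1}\,dm .
\]
\end{lemma}

\begin{proof}
The formula follows from \eqref{factor} and polar coordinates in $\eta$, once convergence is known. The weight in the definition of $w_1$ is integrable near $m=1$ and is $O(m^{-2b})$ at infinity. By \eqref{wbound}, $w_1(z)\le C|z|^{2b-2}$ for $|z|\ge1$. Moreover
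\[
\int_{-1}^1w(mz/2)\,dz\le Cm^{-1}\big(m^{2b-1}+1+\log m\big),
\]
so $w_1$ is locally integrable. Since $|k(\tau)|\le C(1+|\tau|)^{-2b-\nu}$, it follows that
\[
\int w_1(v+\tau)|k(\tau)|\,d\tau\le C(1+|v|)^{|2b-2|}.
\]
Continuity follows by dominated convergence in $W(v)=\int w_1(z)k(z-v)\,dz$.
\end{proof}

For $\Psi_q$ and $f=e^{i\theta}e^{-|\xi|}$ we have $|F|\le C|D|^{-a-b}$. The convergence statements of the lemma, with $w=1$, therefore apply to that case too.

Let $\F h(\rho)=\int e^{iv\rho}h(v)\,dv$, extended to tempered distributions. Recall that
\begin{equation}\label{gamma}
\F\big[(1+iv)^{-\gamma}\big](\rho)=\frac{2\pi}{\Gamma(\gamma)}\,\rho_+^{\gamma-1}e^{-\rho},\qquad\gamma>0 .
\end{equation}

\begin{proposition}\label{prop:1d}
\textup{(i)} The function $e^{-|\xi|}$ is a critical point of $\Phi_{q,r}$ if and only if
\begin{equation}\label{ELhalf}
R(v)=\lambda(1+iv)^{-2s}+H(v),\qquad v\in\R,
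\end{equation}
where $\lambda>0$ and $H$ is continuous and polynomially bounded in $\{\Im v\ge0\}$ and holomorphic in $\{\Im v>0\}$.

\textup{(ii)} The function $e^{i\theta}e^{-|\xi|}$ is a critical point of $\Psi_q$ if and only if
\begin{equation}\label{ELreal}
R(v)=\lambda\Re\big[e^{i\theta}(1+iv)^{-2s}\big]+P(v),\qquad v\in\R,
\end{equation}
where $\lambda>0$ and $P$ is a polynomial.
\end{proposition}

\begin{proof}
Both sides of \eqref{EL} are bounded, rotation invariant functionals of $g$. It is therefore enough to test with $g(\xi)=\varphi(|\xi|)$, where $\varphi\in C_c^\infty(0,\infty)$. For such $g$,
\[
\overline{Tg}(t,x)=\int_{S^{d-1}}\F[\rho^{d-2}\bar\varphi]\,(t-x\cdot e)\,de .
\]
By Lemma~\ref{lem:R} and Fubini's theorem, the left side of \eqref{EL} equals $|S^{d-1}|\int R\,\F[\rho^{d-2}\bar\varphi]\,dv$. Hence \eqref{EL} is equivalent to
\begin{equation}\label{ELfourier}
\F R(\rho)=\lambda e^{i\theta}\rho^{2s-1}e^{-\rho}\qquad\text{on }(0,\infty),
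\end{equation}
with $\theta=0$ in case (i).

By the Paley--Wiener theorem, a continuous, polynomially bounded function on $\R$ extends as described in (i) exactly when its transform vanishes on $(0,\infty)$. With \eqref{gamma} this proves (i). In case (ii) $R$ is real, so \eqref{ELfourier} determines $\F R$ on $\R\setminus\{0\}$, and hence determines $R$ up to a polynomial.
\end{proof}

\section{The case $q=r$}

In this case $b\ge1$. The exponents $q=q_c$ and $q=4$ correspond to $b=1$ and $b=\nu$ respectively. Since $q=2(b+\nu)/\nu$,
\begin{equation}\label{quadratic}
2s=2\nu+1-\frac{2\nu(\nu+1)}{b+\nu},\qquad\text{so}\qquad
b-2s=\frac{(b-1)(b-\nu)}{b+\nu}.
\end{equation}

We shall need the transform of $k$, here and in the next section. Write each factor of $k$ as a Gamma integral. For arbitrary $a,b>0$ this gives
\begin{equation}\label{khat}
\F k(-\rho)=c\,e^{-\rho}K(\rho),\qquad
K(\rho)=\int_0^\infty(\rho+y)^{b-1}y^{a-1}e^{-2y}\,dy,\qquad\rho>0 .
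\end{equation}
When $q=r$, the function $k$ is integrable and $\int k=cK(0)>0$. Since $w=1$, \eqref{R} becomes
\[
R(v)=c\,(1+iv)^{-b}(1-iv)^{\nu-b}.
\]

Suppose that \eqref{ELhalf} holds. It then persists in the strip $0\le\Im v<1$. As $v\to i$, the function $H$ stays bounded, so the two singular terms must have the same order. Thus $b=2s$, and \eqref{quadratic} gives $b=1$ or $b=\nu$.

Conversely, if $b=\nu$ then $R=c(1+iv)^{-2s}$. If $b=1$ then $2s=1$ and
\[
R(v)=c\,\frac{2^{\nu-1}}{1+iv}+c\,\frac{(1-iv)^{\nu-1}-2^{\nu-1}}{1+iv}.
\]
The singularity of the last term at $v=i$ is removable. So \eqref{ELhalf} holds in both cases, and Theorem~\ref{thm:half} is proved for $q=r$.

\begin{remark}\label{rem:boost}
When $q=r$, nonradial exponentials give no further critical points. Let $f=e^{i\theta}e^{-\ell(\xi)}$, where $\ell(\xi)=(1+|\beta|^2)^{1/2}|\xi|-\beta\cdot\xi$ and $0\ne\beta\in\R^d$. The measures $dx\,dt$ and $d\xi/|\xi|$ are Lorentz invariant. So for either functional the left side of \eqref{EL} is $\int\F R(\ell(\xi))\,\bar g\,d\xi/|\xi|$, with $R$ computed for $\beta=0$. Then \eqref{EL} makes $|\xi|^{2s-1}$ a function of $\ell(\xi)$, which forces $s=1/2$. For $s=1/2$, Lorentz transformations are symmetries of the functionals.
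\end{remark}

\section{The case $q\ne r$}

The function $W$ is no longer explicit. We treat \eqref{ELhalf} as an equation for the weight $w$. The rest of Theorem~\ref{thm:half} follows from two statements.

\begin{proposition}\label{prop:poly}
If \eqref{ELhalf} holds, then $w$ is a polynomial.
\end{proposition}

\begin{lemma}\label{lem:notpoly}
If $q\ne r$, then $w$ is not a polynomial.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:notpoly}]
{\bf Case 1:} $q>r$. Then $w>0$ and $w(t)\to0$ as $t\to\infty$.

\noindent{\bf Case 2:} $q<r$. Write $w=I^{-\mu}$, where $\mu=1-q/r\in(0,1)$, and suppose that $w$ is a polynomial. It is even, positive on $\R$, and unbounded. By \eqref{hyper}, $I$ solves a linear differential equation whose finite singular points lie in $\{0,\pm i\}$. Hence $I=w^{-1/\mu}$ stays finite under continuation to any other point, and $w$ can vanish only at $\pm i$.

Therefore $w=c(1+t^2)^j$ for an integer $j\ge1$, and $I=c(1+t^2)^{-j/\mu}$. The decay of $I$ shows that $j/\mu=b$. Comparing coefficients of $t^2$ with \eqref{hyper} gives $2a-\frac d2=a+\frac12$, that is, $b=1$. Then $j=\mu$, which is impossible.
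\end{proof}

Let $\A$ be the class of locally integrable functions $h$ on $(0,\infty)$ with the following property. For some $L>0$ and $\gamma\in(\pi/2,\pi)$, the restriction of $h$ to $(L,\infty)$ extends holomorphically to a neighborhood of the sector
\[
S(L,\gamma)=\{L+z:|\arg z|\le\gamma\},
\]
and the extension is polynomially bounded on that sector. This class is closed under products and dilations, and it contains all real powers of $\rho$. For $\alpha>0$ let
\[
J^\alpha h(\rho)=\frac1{\Gamma(\alpha)}\int_0^\rho h(\sigma)(\rho-\sigma)^{\alpha-1}\,d\sigma .
\]
The last step of the next proof is the classical uniqueness argument behind Watson's theorem on asymptotic expansions.

\begin{lemma}\label{lem:watson}
Let $\Omega\in L^1(0,\infty)$ be continuous, with $\Omega(\sigma)=O(e^{-\delta\sigma})$ as $\sigma\to\infty$ for some $\delta>0$. If $J^\nu\Omega\in\A$, then $\Omega(\sigma)=0$ for all large $\sigma$.
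\end{lemma}

\begin{proof}
Let $h\in\A$ be integrable near $0$, with sector $S(L,\gamma)$. For $\rho>L$,
\[
\sqrt\pi\,J^{1/2}h(\rho)=\int_0^L\frac{h(\sigma)}{(\rho-\sigma)^{1/2}}\,d\sigma
+(\rho-L)^{1/2}\int_0^1\frac{h(L+y(\rho-L))}{(1-y)^{1/2}}\,dy .
\]
Both terms are holomorphic and polynomially bounded on $S(L+1,\gamma)$, so $J^{1/2}h\in\A$. Since $2\nu$ is an integer and $J^{1/2}J^\nu=J^{\nu+1/2}$, we have $J^n\Omega\in\A$ for the integer $n=\lceil\nu\rceil$. Differentiating $n$ times and using Cauchy's estimates, we get $\Omega\in\A$.

After a translation and division by a power of $1+\rho$, the extension of $\Omega$ becomes a function $h$ that is bounded and holomorphic on $\{|\arg\rho|\le\gamma\}$ and is $O(e^{-\delta\rho})$ on the positive axis. The function $h(\rho)\exp\big(\delta(1+i\cot\gamma)\rho\big)$ has exponential type in the sector $0\le\arg\rho\le\gamma$, and it is bounded on both edges. Since $\gamma<\pi$, it is bounded throughout, by the Phragm\'en--Lindel\"of principle.

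As $\cot\gamma<0$, this shows that $h$ decays exponentially on the positive imaginary axis. The same argument applies on the negative imaginary axis. Thus $h$ is bounded and holomorphic in the right half-plane, and $\int(1+y^2)^{-1}\log|h(iy)|\,dy=-\infty$. Hence $h\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
For $\varphi\in C_c^\infty(0,\infty)$, the entire function $\F\varphi$ decays rapidly in the closed upper half-plane. This justifies the contour deformations in Steps 1 and 3.

\smallskip
\noindent{\bf Step 1:} the transform of $w$. Let $\omega=\F w$, and let $\Gamma$ be the contour $\Im t=\delta(1+|\Re t|)$ from Lemma~\ref{lem:w}. On $(0,\infty)$,
\[
\omega(\sigma)=\int_\Gamma e^{it\sigma}w(t)\,dt,\qquad
|\omega(\sigma)|\le C\int_\R e^{-\delta\sigma(1+|y|)}(1+|y|)^{2b-2}\,dy .
\]
So $\omega$ is real analytic on $(0,\infty)$ and decays exponentially. The function $\Omega(\sigma)=\sigma^{2b-1}\omega(\sigma)$ is integrable, because
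\[
\int_0^\infty|\Omega|\,d\sigma\le C\int_\R(1+|y|)^{-2}\,dy .
\]

\smallskip
\noindent{\bf Step 2:} the transform of $W$ in terms of $\Omega$. Let $\varphi\in C_c^\infty(0,\infty)$ and $\varphi_1(\rho)=\varphi(\rho)\F k(-\rho)$. By \eqref{khat}, $\varphi_1\in C_c^\infty(0,\infty)$. The estimates of Lemma~\ref{lem:R} permit the use of Fubini's theorem, which gives
\begin{align*}
\int W\,\F\varphi\,dv&=\int w_1\,\F\varphi_1\,dz\\
&=2\int_1^\infty\!\!\int_0^\infty\omega(2\rho/m)\varphi_1(\rho)\,d\rho\ m^{-a-b}(m-1)^{\nu-1}\,dm .
\end{align*}
Under the substitution $\sigma=2\rho/m$, the measure $m^{-a-b}(m-1)^{\nu-1}dm$ becomes
\[
(2\rho)^{1-a-b}\sigma^{2b-1}(2\rho-\sigma)^{\nu-1}\,d\sigma,\qquad 0<\sigma<2\rho .
\]
The double integral converges absolutely because $\Omega\in L^1$. Therefore
\begin{equation}\label{What}
e^\rho\,\F W(\rho)=c\,K(\rho)\,\rho^{1-a-b}\,(J^\nu\Omega)(2\rho)\qquad\text{on }(0,\infty).
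\end{equation}
The function $K$ is positive on $(0,\infty)$ and holomorphic off $(-\infty,0]$. By dominated convergence, $K(\rho)=(c+o(1))\rho^{b-1}$ as $|\rho|\to\infty$, uniformly for $|\arg\rho|\le3\pi/4$. Hence $1/K\in\A$.

\smallskip
\noindent{\bf Step 3:} use of the Euler--Lagrange equation. Put $z=1+iv$, so that the upper half-plane becomes $\{\Re z<1\}$. By \eqref{R} and \eqref{ELhalf}, $W$ is the restriction to $\Re z=1$ of
\[
\widetilde W(z)=c\,z^b(2-z)^{b-\nu}\big(\lambda z^{-2s}+H(i-iz)\big).
\]
This function is holomorphic on the part of the Riemann surface of $\log z$ that lies over $\{\Re z<1\}$. There it is $O(|z|^{-2s}+|z|^N)$ for some $N$. Since $e^{iv\rho}=e^{(z-1)\rho}$, deformation of the line $\Re z=1$ gives
\[
e^\rho\,\F W(\rho)=\frac1i\int_{\mathcal C}e^{z\rho}\,\widetilde W(z)\,dz,\qquad\rho>0 ,
\]
where $\mathcal C$ comes in along $\arg z=-\pi$, circles the origin, and leaves along $\arg z=\pi$.

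Now let $\rho=|\rho|e^{i\phi}$ with $|\rho|\ge1$ and $|\phi|\le3\pi/4$. Replace $\mathcal C$ by the two rays $\arg z=\pm\pi-\phi/2$, $|z|\ge(2|\rho|)^{-1}$, joined by a circular arc. These rays lie over the left half-plane, and on the whole contour $|e^{z\rho}|\le Ce^{-c|z||\rho|}$. By Cauchy's theorem the resulting integrals define a holomorphic extension of $e^\rho\F W(\rho)$, and it is bounded by a power of $|\rho|$. Thus $e^\rho\F W\in\A$.

\smallskip
\noindent{\bf Step 4:} conclusion. By \eqref{What}, $J^\nu\Omega\in\A$. Lemma~\ref{lem:watson} shows that $\omega(\sigma)=0$ for large $\sigma$, and analyticity gives $\omega=0$ on $(0,\infty)$. Since $w$ is even, $\omega$ is supported at the origin. Hence $w$ is a polynomial.
\end{proof}

\section{Real solutions}

We now prove Theorem~\ref{thm:real}. Again $q=r$, so $b\ge1$ and \eqref{quadratic} applies. Write $v=\tan\alpha$ and $\tau=\tan\beta$ with $|\alpha|,|\beta|<\pi/2$. For $f=e^{i\theta}e^{-|\xi|}$, \eqref{factor} gives
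\[
\Re Tf=c\,m^{-\nu}(\cos\alpha\cos\beta)^\nu\cos(\nu\alpha+\nu\beta-\theta).
\]
Let $N(y)=|y|^{q-2}y$. Since $(q-1)\nu=2b+\nu$,
\begin{equation}\label{Rreal}
R(v)=c\,(\cos\alpha)^{2b-\nu}G(\alpha),
\end{equation}
where
\[
G(\alpha)=\int_{-\pi/2}^{\pi/2}(\cos\beta)^{2b+\nu-2}N\big(\cos(\nu\alpha+\nu\beta-\theta)\big)\,d\beta .
\]
This formula defines $G$ on all of $\R$. There $G\in C^1$ and $G(\alpha+\pi/\nu)=-G(\alpha)$.

Cauchy's integral
\[
\int_{-\pi/2}^{\pi/2}(\cos\beta)^\gamma\cos(\sigma\beta)\,d\beta
=\frac{2^{-\gamma}\pi\,\Gamma(\gamma+1)}{\Gamma(1+\frac{\gamma+\sigma}2)\,\Gamma(1+\frac{\gamma-\sigma}2)},\qquad\gamma>-1,
\]
gives the Fourier coefficients of $N\circ\cos$, and then those of $G$. We find that
\[
G(\alpha)=c\sum_{j\ge0}g_j\cos\big((2j+1)(\nu\alpha-\theta)\big),
\]
with
\[
g_j=\frac1{\Gamma(\frac q2+j+1)\,\Gamma(\frac q2-j)\,\Gamma(b+(j+1)\nu)\,\Gamma(b-j\nu)} .
\]
In particular $g_0>0$. Since $1\pm iv=e^{\pm i\alpha}/\cos\alpha$,
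\begin{equation}\label{Rseries}
R(v)=c\sum_{j\ge0}g_j\Re\Big[e^{i(2j+1)\theta}(1+iv)^{-b-j\nu}(1-iv)^{(j+1)\nu-b}\Big].
\end{equation}

If $b=\nu$, or if $b=1$ and $\nu$ is an integer, then $g_j=0$ for all $j\ge1$. In the first case $R=c\Re[e^{i\theta}(1+iv)^{-2s}]$. In the second,
\[
R=c\Re\big[e^{i\theta}(1+iv)^{-1}(1-iv)^{\nu-1}\big],
\]
which differs by a polynomial from a positive multiple of $\Re[e^{i\theta}(1+iv)^{-1}]$. So \eqref{ELreal} holds in both cases.

Conversely, suppose that \eqref{ELreal} holds. By \eqref{Rreal}, for $|\alpha|<\pi/2$,
\begin{equation}\label{G}
G(\alpha)=c\,(\cos\alpha)^{\nu-2b}\big[\lambda(\cos\alpha)^{2s}\cos(2s\alpha-\theta)+P(\tan\alpha)\big].
\end{equation}

\smallskip
\noindent{\bf Case 1:} $d\ge4$, so that $\nu>1$. The right side of \eqref{G} is holomorphic in the strip $|\Re\alpha|<\pi/2$, whose width exceeds $\pi/\nu$. On the closed substrip $|\Re\alpha|\le\pi/(2\nu)$ it grows at most exponentially. By antiperiodicity, $G$ extends to a periodic entire function of exponential type, so $g_j=0$ for all large $j$. From the formula for $g_j$,
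\begin{equation}\label{alternative}
\text{either $q$ is an even integer, or $\nu$ and $b$ are both integers.}
\end{equation}

Let $M$ be the largest index with $g_M\neq0$. In \eqref{ELreal} and \eqref{Rseries}, write each real part as the average of an expression and its conjugate. Continue analytically to the strip $|\Im v|<1$, and let $v\to i$. Comparison of the leading singularities gives
\[
b+M\nu=2s .
\]

Suppose that $M\ge1$. Since $2s<2\nu+1$ and $b\ge1$, we get $M=1$ and $b<\nu+1$. If $q$ is even, then $b$ is a positive integer multiple of $\nu>1$, so $b=\nu$. If $\nu$ and $b$ are integers, then $b\le\nu$. In either case $b-\nu$ is a nonpositive integer, so $g_1=0$, a contradiction.

Thus $M=0$, and \eqref{quadratic} gives $b=\nu$ or $b=1$. If $b=1$, then $q=2+2/\nu$ is not an even integer, and \eqref{alternative} shows that $\nu$ is an integer, that is, $d$ is odd.

\smallskip
\noindent{\bf Case 2:} $d=2$ or $d=3$, so that $\nu\le1\le b$. The case $b=\nu=1$ is $d=3$, $q=4$. We must exclude $b>\nu$. By \eqref{Rreal}, $R(v)\to0$ as $|v|\to\infty$, so $P=0$. Hence
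\[
G(\alpha)=c\lambda\,(\cos\alpha)^{p}\cos(2s\alpha-\theta),\qquad
p=2s+\nu-2b=-(b-\nu)\Big(1+\frac{b-1}{b+\nu}\Big)<0 .
\]
Since $G$ is bounded, $\cos(2s\alpha-\theta)$ vanishes at both $\alpha=\pm\pi/2$. Therefore $2s$ is an integer. These zeros are simple, so $|G(\alpha)|$ is comparable to $(\pi/2-\alpha)^{1+p}$ as $\alpha\uparrow\pi/2$. As $G\in C^1(\R)$ and $1+p<1$, we must have $p=-1$.

On the other hand, $2s$ is an integer with $1\le2s<d$, and $b>\nu$. This leaves only $d=2$, $q=6$, for which $p=-1/2$, and $d=3$, $q=8$, for which $p=-3$. This contradiction completes the proof of Theorem~\ref{thm:real}. \qed

\end{document}
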